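\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Cogirth of regular matroids in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(d)$ be the least constant such that every weighted regular matroid
of rank $d$ has a cocircuit carrying at most the fraction $c(d)$ of the
total weight. Kennard, Wiemeler and Wilking computed $c(d)$ for $d\le 9$.
Except for $d=5$, their values agree with the systolic constant $s(d)$ of
graphs with first Betti number $d$. We prove that $c(d)=s(d)$ for every
$d\ne5$. For $d\ge2$, $d\ne5$, it follows that
$c(d)\le 2\log_2 d/(3d-3)$, and we show that equality holds exactly for
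$d=2,4,8,16,64$.
\end{abstract}

\maketitle

\section{Introduction}

A matroid is \emph{regular} if it is represented by the columns of a
totally unimodular matrix. Give the elements of a regular matroid of rank
$d$ nonnegative weights with sum $1$. How heavy can the lightest cocircuit
be? Let $c(d)$ denote the maximum over all such matroids and weights.

The problem is classical for cographic matroids. The cocircuits of the
cographic matroid $M^*(G)$ are the cycles of the graph $G$, and its rank
is the first Betti number of $G$. (Loops and parallel edges are allowed
throughout.) So the maximum over cographic matroids, which we denote by
$s(d)$, is the largest possible length of a shortest cycle in a metric
graph of total length $1$ and Betti number $d$. Its order of magnitude,
$(\log d)/d$, goes back to Erd\H{o}s and P\'osa \cite{EP}. Bollob\'as and
Szemer\'edi \cite{BS} proved that
\[
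  s(d)\le\frac{2}{3(d-1)}\bigl(\log_2(d-1)+\log_2\log_2(d-1)+4\bigr),
  \qquad d\ge3 .
\]

General regular matroids were considered by Kennard, Wiemeler and Wilking
\cite{KWW} in their work on positively curved manifolds. Two of their
results concern us.

\medskip\noindent
(1) If all isotropy groups of a real representation $V$ of the torus $T^d$
have an odd number of components, then the weights of $V$ form a regular
matroid. Its cocircuits correspond to circles in $T^d$, and consequently
some circle has a fixed subspace of codimension at most $c(d)\dim V$.

\medskip\noindent
(2) The first nine values of the two constants are
\[
\begin{array}{c|ccccccccc}
d    & 1 & 2   & 3   & 4   & 5   & 6   & 7    & 8   & 9\\ \hline
s(d) & 1 & 2/3 & 1/2 & 4/9 & 3/8 & 1/3 & 3/10 & 2/7 & 1/4\\
c(d) & 1 & 2/3 & 1/2 & 4/9 & 2/5 & 1/3 & 3/10 & 2/7 & 1/4
\end{array}
\]
The discrepancy in rank $5$ comes from the sporadic regular matroid
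$R_{10}$.

\medskip
They obtain the values of $c(d)$ from those of $s(d)$ by recursive
estimates based on Seymour's decomposition theorem \cite{Sey}. This
requires knowing the values of $s(d)$, and so it leaves open whether the
two constants agree for $d\ge10$. In arbitrary rank, the estimate
$c(d)=O((\log d)/d)$ follows from recent work of Knauer \cite{Kn}; see
also \cite[\S6.1]{CCZ}. A related invariant of regular matroids of rank at
most $6$ is bounded in \cite{DIK}.

\medskip
We show that $R_{10}$ is the only exception, in any rank.

\begin{theorem}\label{thm:main}
Let $M$ be a regular matroid of rank $d\ge1$ whose simplification is not
$R_{10}$. For any nonnegative weights with sum $1$, some cocircuit of $M$
has weight at most $s(d)$. In particular, $c(d)=s(d)$ for all $d\ne5$.
\end{theorem}

For $2^k\le d\le 2^{k+1}$ put $L(d)=k+(d-2^k)/2^k$. Then
$L(d)\le\log_2d$, with equality exactly when $d$ is a power of $2$.

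\begin{corollary}\label{cor:moore}
For all $d\ge2$ with $d\ne5$,
\[
  c(d)\le\frac{2L(d)}{3(d-1)}\le\frac{2\log_2d}{3(d-1)} .
\]
Hence a representation $V$ of $T^d$ as in \textup{(1)} has a circle whose
fixed subspace has codimension at most $\frac{2L(d)}{3(d-1)}\dim V$.
\end{corollary}

By the table, the first inequality is an equality for $d=2,3,4,6,8$, and
both are equalities for $d=2,4,8$. The logarithmic bound is attained in
just two more ranks.

\begin{theorem}\label{thm:cages}
Let $M$ be a simple regular matroid of rank $d\ge8$ with nonnegative
weights of sum $1$. The lightest cocircuit has weight $2\log_2d/(3d-3)$ if
and only if the weights are all equal and $M\cong M^*(G)$, where $G$ is
the Heawood graph $(d=8)$, the Tutte--Coxeter graph $(d=16)$, or the Tutte
$12$-cage $(d=64)$. In particular,
\[
  c(16)=s(16)=\frac8{45},\qquad c(64)=s(64)=\frac4{63}.
\]
\end{theorem}

We do not compute $s(d)$ for general $d$. The cubic graphs of large girth
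constructed by Erd\H{o}s and Sachs (see \cite{EJ}) show that
Corollary~\ref{cor:moore} is sharp to within a factor $2+o(1)$.

For graphs, Corollary~\ref{cor:moore} is a weighted form of the Moore
bound. Karam and Sabourau \cite{KS} recently proved a sharp comparison, at
every radius, between balls in the universal cover of a regular metric
graph and balls in a regular tree. The bound for graphs is what such a
comparison gives when the radius is half the systole, and we claim no
priority for it. We include a short proof, since we also need the case of
equality.

Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from four
inequalities between the numbers $s(d)$. Section~\ref{sec:gluing} proves
these inequalities by gluing extremal graphs, without knowing what those
graphs are; a cup product computation supplies the points along which to
glue. Section~\ref{sec:moore} contains the proof of
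Corollary~\ref{cor:moore}, and Section~\ref{sec:cages} that of
Theorem~\ref{thm:cages}.

\section{Reduction to graphs}
\label{sec:reduction}

Our terminology for matroids is that of \cite{Ox}. It is convenient to
work with the reciprocals of our constants. Let $M$ be a matroid with
ground set $E$ and rank function $r$. Call a weight
$w\colon E\to\mathbb R_{\ge0}$ \emph{admissible} if every cocircuit has
weight at least $1$, and put
\[
  v(M)=\min\{w(E): w \text{ is admissible}\}.
\]
A cocircuit contains no loops and is a union of parallel classes, so
$v(M)$ depends only on the simplification of $M$. There are finitely many
simple regular matroids of rank $d$, and $1/c(d)$ is the minimum of $v$
over them. Likewise
\[
  \sigma(d):=1/s(d)
\]
is the minimum of $v$ over cographic matroids of rank $d$. Call $M$
\emph{exceptional} if its simplification is $R_{10}$.
Theorem~\ref{thm:main} says that
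\begin{equation}\label{eq:goal}
  v(M)\ge\sigma(d)
\end{equation}
for every non-exceptional regular matroid $M$ of rank $d\ge1$.

All that we need to know about graphs is contained in the following
proposition, which is proved in Section~\ref{sec:gluing}.

\begin{proposition}\label{prop:glue}
The function $\sigma$ is nondecreasing, $\sigma(1)=1$, and
$\sigma(4)\le9/4$. Moreover:
\begin{enumerate}
\item[(a)] $\sigma(a+1)\le\sigma(a)+\frac12$ for $a\ge1$;
\item[(b)] $\sigma(a+b+1)\le\sigma(a)+\sigma(b)$ for $a,b\ge1$;
\item[(c)] $\sigma(a+2)\le\sigma(a)+\frac34$ for $a\ge2$;
\item[(d)] $\sigma(a+b+2)\le\sigma(a)+\sigma(b)$ for $a,b\ge2$.
\end{enumerate}
\end{proposition}

For a partition $E=E_1\sqcup E_2$ write
$\lambda(E_1,E_2)=r(E_1)+r(E_2)-r(E)$. Recall that $R_{12}$ is the regular
matroid of rank $6$ obtained as a $3$-sum of $M(K_5\setminus e)$ and
$M^*(K_{3,3})$. Let $A_1,A_2$ be the two sets of six elements that come
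from the summands. Then $\lambda(A_1,A_2)=2$, and since both summands have
rank $4$, we have $r(A_1)=r(A_2)=4$.

We use Seymour's theorem \cite{Sey} in the following form; see also
\cite[Ch.~13]{Ox} and \cite[\S11.3]{Tr}.
\begin{enumerate}
\item[(S1)] A $3$-connected regular matroid is graphic or cographic, or it
has a minor isomorphic to $R_{10}$ or $R_{12}$.
\item[(S2)] A $3$-connected regular matroid with an $R_{10}$ minor is
isomorphic to $R_{10}$.
\item[(S3)] If a regular matroid has $R_{12}$ as a minor, then its ground
set has a partition with $E_1\supset A_1$, $E_2\supset A_2$ and
$\lambda(E_1,E_2)=2$.
\end{enumerate}

The next lemma is a version of the recursive estimate used in \cite{KWW}.
The condition $a,b\ge2$ in case (ii) is essential for us, since
Proposition~\ref{prop:glue}(d) is false for $a=1$, $b=2$.

\begin{lemma}\label{lem:split}
Let $M$ be a simple regular matroid of rank $d$ which is not graphic,
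cographic, or $R_{10}$. Then $M$ has minors $M_1,M_2$, of ranks $a,b$, such
that
\[
  v(M)\ge v(M_1)+v(M_2)
\]
and one of the following holds:
\begin{enumerate}
\item[(i)] $a,b\ge1$ and $a+b\in\{d-1,d\}$;
\item[(ii)] $a,b\ge2$ and $a+b=d-2$, and neither $M_1$ nor $M_2$ is
exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a partition $E=E_1\sqcup E_2$, put $M_1=M/E_2$, $M_2=M/E_1$ and
$\lambda=\lambda(E_1,E_2)$. The cocircuits of $M_i$ are the cocircuits of
$M$ contained in $E_i$. An admissible weight on $M$ therefore restricts to
admissible weights on $M_1$ and $M_2$, which gives the inequality. The
ranks are
\[
  a=d-r(E_2)=r(E_1)-\lambda,\qquad b=d-r(E_1)=r(E_2)-\lambda,
\]
so $a+b=d-\lambda$. It remains to choose the partition.

Suppose that $M$ is not $3$-connected. Then there is a partition with
$\lambda\in\{0,1\}$ and $|E_1|,|E_2|\ge\lambda+1$. As $M$ is simple,
$r(E_i)\ge\lambda+1$, and (i) holds.

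Suppose that $M$ is $3$-connected. By (S2) it has no $R_{10}$ minor, so no
minor of $M$ is exceptional. By (S1) it has an $R_{12}$ minor; take the
partition given by (S3). The rank of a set cannot increase on passing to a
minor, so $r(E_i)\ge4$. Since $\lambda=2$, this gives (ii).
\end{proof}

If the automorphism group of a matroid $N$ is transitive on its $n$
elements, and the smallest cocircuit has $g$ elements, then $v(N)=n/g$.
Indeed, averaging an admissible weight over the group produces a constant
admissible weight with the same sum. For $R_{10}$ this gives
$v(R_{10})=10/4$. Since $\sigma(4)\le9/4$, every exceptional matroid $N$
satisfies
\begin{equation}\label{eq:exc}
  r(N)\ge3,\qquad v(N)\ge\sigma\bigl(r(N)-1\bigr)+\tfrac14 .
\end{equation}

We now prove \eqref{eq:goal} by induction on $d$. We may assume that $M$
is simple. In both cases of Lemma~\ref{lem:split} we have $a,b<d$, so the
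induction hypothesis applies to each $M_i$ that is not exceptional.

\subsection{$M$ is graphic or cographic}\label{sub:graphic}
If $M$ is cographic, \eqref{eq:goal} holds by definition. If $M$ is
graphic, it is the cycle matroid of a connected simple graph with $d+1$
vertices. The edges at any one vertex form a nonempty cut, and so contain
a cocircuit. Summing over the vertices gives
\begin{equation}\label{eq:graphic}
  v(M)\ge\frac{d+1}2 .
\end{equation}
On the other hand, $\sigma(d)\le(d+1)/2$ by
Proposition~\ref{prop:glue}(a). This case includes the base of the
induction.

\subsection{$M$ satisfies \textup{(i)}}\label{sub:two}
Here $d\le a+b+1$, so it is enough to show that
$\sigma(a+b+1)\le v(M_1)+v(M_2)$. If neither minor is exceptional, this
follows from (b) and the induction hypothesis.

Suppose that exactly one minor, say $M_1$, is exceptional. If $b\ge2$,
then (d) and \eqref{eq:exc} give
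\[
  \sigma(a+b+1)\le\sigma(a-1)+\sigma(b)\le v(M_1)+v(M_2).
\]
If $b=1$, then $v(M_2)=1$, and (a), (c) and \eqref{eq:exc} give
\[
  \sigma(a+2)\le\sigma(a+1)+\tfrac12\le\sigma(a-1)+\tfrac54
  \le v(M_1)+v(M_2).
\]
Finally, if both minors are exceptional, then (a), (d) and \eqref{eq:exc}
give
\[
  \sigma(a+b+1)\le\sigma(a+b)+\tfrac12
  \le\sigma(a-1)+\sigma(b-1)+\tfrac12\le v(M_1)+v(M_2).
\]

\subsection{$M$ satisfies \textup{(ii)}}
By the induction hypothesis and (d),
\[
  v(M)\ge\sigma(a)+\sigma(b)\ge\sigma(a+b+2)=\sigma(d).
\]
This completes the deduction of Theorem~\ref{thm:main} from
Proposition~\ref{prop:glue}.

\subsection{A larger class of matroids}
The same induction proves \eqref{eq:goal} for every binary matroid of rank
$d\ge1$ which does not have both the Fano matroid $F_7$ and its dual
$F_7^*$ as minors, provided that its simplification is neither $F_7$ nor
$R_{10}$.

Indeed, this class is closed under minors, and its only $3$-connected
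non-regular members are $F_7$ and $F_7^*$ \cite{Sey}. By transitivity,
$v(F_7^*)=7/3\ge\sigma(4)$ and $v(F_7)=7/4\ge\sigma(2)+\frac14$. So
$F_7^*$ satisfies \eqref{eq:goal}, and \eqref{eq:exc} remains true when
matroids with simplification $F_7$ are also called exceptional. A simple
member of the class which is not $3$-connected satisfies (i), by the proof
of Lemma~\ref{lem:split}, and Section~\ref{sub:two} applies unchanged.

\section{Gluing graphs}
\label{sec:gluing}

By a \emph{metric graph} we mean a finite connected graph with positive
edge lengths, regarded as a geodesic metric space. Its points need not be
vertices. We call it \emph{admissible} if every cycle has length at least
$1$.

The number $\sigma(d)$ is the least total length of an admissible metric
graph of Betti number $d$. To see this, start from an optimal admissible
weight on a cographic matroid $M^*(G)$, where $G$ may be taken connected.
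The edges of weight $0$ form a forest. Contracting them preserves the
Betti number, the total weight and admissibility.

\subsection{Points far apart}

Call a finite subset of a metric graph \emph{separated} if any two of its
points are at distance at least $1/2$.

\begin{lemma}\label{lem:far}
Let $\Gamma$ be an admissible metric graph of Betti number $d$. If
$d\ge1$, it has a separated set of two points. If $d\ge2$, it has a
separated set of three points.
\end{lemma}

\begin{proof}
The union of two different embedded paths with the same endpoints contains
a cycle. For the first assertion, divide a shortest cycle into two arcs of
equal length. A shorter path between their endpoints, together with one of
the arcs, would contain a shorter cycle. So the endpoints are separated.

Now let $d\ge2$, and suppose that there is no separated triple. Then
$Y=\Gamma\times\Gamma\times\Gamma$ is covered by the three open sets
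\[
  U_{ij}=\{(x_1,x_2,x_3):\operatorname{dist}(x_i,x_j)<\tfrac12\},
  \qquad 1\le i<j\le3 .
\]
Two points at distance less than $1/2$ are joined by a unique shortest
path, because $\Gamma$ has no cycle of length less than $1$. By uniqueness
and the Arzel\`a--Ascoli theorem, this path, parametrized on $[0,1]$ with
constant speed, depends continuously on its endpoints. Hence the
projections $p_i,p_j\colon Y\to\Gamma$ are homotopic on $U_{ij}$.

We use cohomology with coefficients in $\mathbb F_2$, and write
$\xi_i=p_i^*\xi$ for $\xi\in H^1(\Gamma)$. The class $\xi_i+\xi_j$ vanishes
on $U_{ij}$, so it comes from $H^1(Y,U_{ij})$. Choose linearly independent
classes $\alpha,\beta\in H^1(\Gamma)$. The product
\[
  \omega=(\alpha_1+\alpha_2)(\beta_1+\beta_3)(\alpha_2+\alpha_3)\in H^3(Y)
\]
comes from $H^3(Y,U_{12}\cup U_{13}\cup U_{23})=H^3(Y,Y)=0$, and is
therefore zero.

On the other hand, $H^2(\Gamma)=0$, so every monomial with a repeated
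index vanishes. Expanding the product leaves
\[
  \omega=\alpha_1\alpha_2\beta_3+\beta_1\alpha_2\alpha_3 .
\]
Under the K\"unneth isomorphism $H^3(Y)\cong H^1(\Gamma)^{\otimes3}$ this
is $\alpha\otimes\alpha\otimes\beta+\beta\otimes\alpha\otimes\alpha$, which
is nonzero. This contradiction proves the lemma.
\end{proof}

Products of classes of the form $\xi_i+\xi_j$ are the ``zero-divisors''
used by Farber \cite{Far} to bound topological complexity, and the
covering argument above is the standard one from that subject.

\subsection{Proof of Proposition~\ref{prop:glue}}

Deleting an edge of a cycle lowers the Betti number by $1$ and preserves
connectedness and admissibility, so $\sigma$ is nondecreasing. Clearly
$\sigma(1)=1$. The graph $K_{3,3}$ with all edges of length $1/4$ shows
that $\sigma(4)\le9/4$.

Let $\Gamma,\Gamma'$ be admissible metric graphs of Betti numbers $a,b$,
with separated sets $\{x_1,\dots,x_m\}$ and $\{x_1',\dots,x_m'\}$.
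Subdivide edges so that these points are vertices, and identify $x_i$ with
$x_i'$ for each $i$. The total lengths add. By an Euler characteristic
count, the new graph has Betti number $a+b+m-1$.

The new graph is admissible. A cycle contained in $\Gamma$ or in $\Gamma'$
has length at least $1$. Any other cycle is cut by the identified points
into at least two arcs. Each arc lies in $\Gamma$ or in $\Gamma'$ and joins
two distinct identified points, so it has length at least $1/2$.

Now take for $\Gamma$ an admissible graph of Betti number $a$ and length
$\sigma(a)$. Lemma~\ref{lem:far} provides the separated sets needed for
the following four choices.
\begin{enumerate}
\item[(a)] $m=2$, and $\Gamma'$ is a segment of length $1/2$ with its two
endpoints.
\item[(b)] $m=2$, and $\Gamma'$ has Betti number $b\ge1$ and length
$\sigma(b)$.
\item[(c)] $m=3$, and $\Gamma'$ is a star with three edges of length $1/4$,
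with its three leaves.
\item[(d)] $m=3$, and $\Gamma'$ has Betti number $b\ge2$ and length
$\sigma(b)$.
\end{enumerate}
These give the four inequalities of Proposition~\ref{prop:glue}, and so
Theorem~\ref{thm:main} is proved. \qed

\section{The bound in arbitrary rank}
\label{sec:moore}

\subsection{Cubic graphs}

The inequality below is the ball comparison mentioned in the introduction;
compare \cite{KS}. The proof averages over non-backtracking walks, as Alon,
Hoory and Linial \cite{AHL} do for unweighted irregular graphs. We write
$x_+=\max(x,0)$.

\begin{proposition}\label{prop:moore}
Let $X$ be a connected cubic graph of Betti number $d\ge2$, with
nonnegative edge lengths $\ell$ of mean $1$. If every cycle has length at
least $2R>0$, then $R\le L(d)$. If moreover $d=2^k$ and $R=k$, then all
edges have length $1$.
\end{proposition}

\begin{proof}
The graph has $n=2(d-1)$ vertices and $3(d-1)$ edges. For $j\ge1$, a
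\emph{$j$-walk} is a walk of $j$ oriented edges in which no oriented edge
is followed by its reverse. We claim that for every vertex $x$,
\begin{equation}\label{eq:ball}
  3R+\sum_{P}\bigl(R-\ell(P)\bigr)_+\le\ell(X),
\end{equation}
where $P$ runs over the $j$-walks starting at $x$, for all $j\ge1$, and
$\ell(X)$ is the total length. The normalization of $\ell$ plays no role
in this claim.

Suppose first that all lengths are positive, and lift $x$ to the universal
cover. For almost every $t>0$, the number of points at distance $t$ from
the lift is $3+\#\{P:\ell(P)<t\}$, since each vertex passed adds one
branch. So the left side of \eqref{eq:ball} is the total length of the
open ball of radius $R$. This ball maps injectively to $X$, because two of
its points with the same image would give a noncontractible loop of length
less than $2R$. This proves \eqref{eq:ball} for positive lengths. In
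general, add $\varepsilon$ to every length and let $\varepsilon\to0$ in
each finite partial sum.

There are $3n\,2^{j-1}$ $j$-walks in $X$, and every oriented edge occurs in
each position in exactly $2^{j-1}$ of them. Their mean length is therefore
$j$, and convexity gives
\begin{equation}\label{eq:jensen}
  \sum_{j\text{-walks }P}\bigl(R-\ell(P)\bigr)_+\ge3n\,2^{j-1}(R-j)_+ .
\end{equation}
Sum \eqref{eq:ball} over $x$, apply \eqref{eq:jensen}, and divide by $3n$.
Since $\ell(X)=3(d-1)$, we obtain
\begin{equation}\label{eq:moore}
  1+R+\sum_{j\ge1}2^{j-1}(R-j)_+\le d .
\end{equation}
As a function of $R$, the left side equals $2^i$ at each integer $i\ge0$
and is linear in between. It is thus the inverse function of $L$, and
$R\le L(d)$.

If $d=2^k$ and $R=k$, then \eqref{eq:moore} is an equality, and hence so is
\eqref{eq:jensen} for $j=k$. Thus every $k$-walk has length at least $k$.
As the mean is $k$, every $k$-walk has length exactly $k$. Any two oriented
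edges leaving the same vertex are the last edges of two $k$-walks which
agree in all other positions, so they have the same length. Since $X$ is
connected, all lengths are equal.
\end{proof}

\subsection{Regular matroids}\label{sub:cubic}

Let $M=M^*(G)$ be a simple cographic matroid of rank $d\ge2$, with $G$
connected, and let $w$ be an admissible weight with sum $W$. Since $M$ is
simple, $G$ has no edge cut of size $1$ or $2$, and all its degrees are at
least $3$. Expand each vertex of degree more than $3$ into a tree so as to
obtain a cubic graph $X$, and give the new edges weight $0$.

The Betti number of $X$ is $d$. A cycle of $X$ maps to a nonempty closed
trail in $G$, so it has weight at least $1$.
Proposition~\ref{prop:moore} therefore applies with
\begin{equation}\label{eq:scale}
  \ell=\frac{3(d-1)}{W}\,w,\qquad R=\frac{3(d-1)}{2W},
\end{equation}
and gives $W\ge3(d-1)/(2L(d))$. Hence
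\begin{equation}\label{eq:sigma}
  \sigma(d)\ge\frac{3(d-1)}{2L(d)}\ge\frac{3(d-1)}{2\log_2d},
  \qquad d\ge2 .
\end{equation}
Together with Theorem~\ref{thm:main}, this gives the inequalities in
Corollary~\ref{cor:moore}.

For the statement about representations, let $M$ be the matroid of the
nonzero weights of $V$, one for each two-dimensional irreducible summand.
It is regular by \cite{KWW}. If its rank is less than $d$, some circle acts
trivially. Otherwise $M$ has a cocircuit $C$ with
$|C|\le c(d)|E|\le\frac12c(d)\dim V$. The weights outside $C$ span a
hyperplane, and the circle which they annihilate has a fixed subspace of
codimension $2|C|$. \qed

\section{Ranks 8, 16, and 64}
\label{sec:cages}

We prove Theorem~\ref{thm:cages}. The three graphs in the statement are
cubic, with $21$, $45$, $189$ edges and girths $6$, $8$, $12$. With equal
weights they attain the bound.

For the converse, consider the function
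\[
  h(x)=\frac{3(x-1)}{2\log_2x}=\frac{3\ln2}{2}\int_0^1x^t\,dt,
  \qquad x\ge1,
\]
where the integral defines $h(1)$. Let $M$ be a simple regular matroid of
rank $d\ge8$ which attains the bound. After rescaling, $M$ has an
admissible weight $w$ with sum $h(d)$. In particular $v(M)\le h(d)$.

\subsection{The matroid is cographic}

The integral shows that $h$ is increasing and concave. We have
\[
  1<h(1)<1.1,\quad h(2)=\tfrac32,\quad h(4)=\tfrac94,\quad
  h(5)<2.6,\quad h(8)=\tfrac72 .
\]
Comparison with the slope of $h$ between $4$ and $8$ gives
\begin{equation}\label{eq:slope}
  h(x)-h(x-j)\le\frac{5j}{16}\qquad(x\ge8,\ 1\le j\le4).
\end{equation}
Furthermore, every regular matroid $N$ of rank $a\ge1$ satisfies
\begin{equation}\label{eq:tenth}
  v(N)>h(a)-\tfrac1{10}.
\end{equation}
Indeed, $v(N)=1$ if $a=1$, and $v(N)=5/2$ if $N$ is exceptional. In all
other cases $v(N)\ge h(a)$ by \eqref{eq:goal} and \eqref{eq:sigma}.

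By \eqref{eq:slope}, $h(d)\le\frac72+\frac5{16}(d-8)<\frac{d+1}2$. So
\eqref{eq:graphic} shows that $M$ is not graphic. Suppose that it is not
cographic either, and apply Lemma~\ref{lem:split}. In case (i), concavity
and \eqref{eq:slope} give
\[
  h(a)+h(b)\ge h(1)+h(a+b-1)\ge1+h(d-2)\ge h(d)+\tfrac38 .
\]
In case (ii) they give
\[
  h(a)+h(b)\ge h(2)+h(d-4)\ge h(d)+\tfrac14 .
\]
In both cases \eqref{eq:tenth} yields
$v(M)>h(d)+\frac14-\frac15>h(d)$, a contradiction. Thus $M=M^*(G)$ for a
connected graph $G$.

\subsection{The graph is a cage}

Form the cubic graph $X$ of Section~\ref{sub:cubic}. With $W=h(d)$, formula
\eqref{eq:scale} gives $R=\log_2d$. Since $R\le L(d)$, it follows that
$d=2^k$ and $R=k$ for some integer $k\ge3$. By
Proposition~\ref{prop:moore}, all edges of $X$ have length $1$. Hence no
edges of weight $0$ were added, $X=G$, and $w$ is constant.

The cubic graph $G$ has $2^{k+1}-2$ vertices and girth at least $2k$, so it
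attains the Moore bound for girth $2k$. Such a graph is the incidence graph
of a generalized $k$-gon of order $(2,2)$. By the theorem of Feit and
Higman \cite{FH}, $k$ is $3$, $4$ or $6$. For each of these values the
graph is unique; see \cite{EJ}, and \cite{CT} for $k=6$. It is the Heawood
graph, the Tutte--Coxeter graph, or the Tutte $12$-cage, respectively. \qed

\end{document}
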